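# CGC/saturation approach for soft interactions at high energy: inclusive production from the exact solution of the BK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the $k_T$ factorization formula for inclusive production using the exact solution of the leading order Balitsky–Kovchegov equation. At every energy, the cross section is the average of a positive elementary function over the dipole cascade that also describes diffraction. We derive the high energy behaviour of the multiplicity and of the $p_T$ moments, with their prefactors, in the central region and away from it. Only moments of order below $0.51$ are governed by the saturation scale. In particular, the transverse energy grows as $e^{6\ln 2\,\bar\alpha_SY}/\sqrt Y$, faster than $Q_s^3$. Under stated phenomenological assumptions, one free parameter describes the midrapidity LHC densities from 0.9 to 13 TeV.

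## 1 Introduction

The density of charged particles in proton–proton collisions has now been measured over the whole LHC energy range [1,2]. Gotsman, Levin and Maor (GLM) [3] showed that it can be described with a CGC/saturation model fitted to elastic and diffractive data [4]. Their starting point is the $k_T$ factorization formula [5], which they replace by a Mueller diagram [6].

Two approximations enter this step. An interpolating formula stands in for the solution of the Balitsky–Kovchegov (BK) equation [7], and the transverse momentum integrals are replaced by a logarithm times the amplitudes at a single dipole size. The result has two new parameters and grows as $W^{0.29}$, where $W=\sqrt s$. The data grow as $W^{0.23}$.

Other calculations avoid these approximations by solving the BK equation numerically, at fixed or running coupling [8]. Analytic results rely on model gluon distributions [9,10], or on the scaling form of the solution near the saturation scale $Q_s$ [11]. Both have drawbacks. Model amplitudes often give negative gluon distributions [12]. The scaling form gives a divergent transverse energy, as Lappi pointed out [13]. He also found numerically, at running coupling, that $\langle p_T\rangle/Q_s$ rises with energy. To our knowledge, the asymptotic law that replaces $dE_T/dy\propto Q_s^3$ has not been derived.

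In this letter we remove both approximations analytically. The exact cross section is given by Eqs. (2.6)–(2.11), and its high energy behaviour by Eqs. (2.21), (2.23) and (2.25).

We represent the solution of the BK equation by a random partition function. This idea, and the freezing transition that comes with it, are due to Derrida and Spohn [14]. Peschanski [15] applied them to saturation in the diffusion approximation. Here we keep the full dipole kernel and apply them to particle production. The asymptotic form of $Q_s$ is known [11], and to control the region near $Q_s$ we use a theorem of Madaule [16].

## 2 Main formulae

### 2.1 Input

For a gluon with rapidity $y$ and transverse momentum $p$, the $k_T$ factorization formula reads [5]

$$
\frac{d\sigma}{dy\,d^2p}=\frac{2\alpha_S}{C_F\,p^2}\int d^2k\;\phi(k,t_1)\,\phi(p-k,t_2),
$$
$$
\phi(k,t)=\frac{C_F}{\alpha_S(2\pi)^3}\sum_ic_i\int d^2b\,d^2r\;e^{-ik\cdot r}\,\nabla_r^2\left[1-S_i^2(r,b,t)\right].\tag{2.1}
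$$

Here $t_{1,2}=\bar\alpha_S(Y/2\pm y)$, $Y=\ln(s/s_0)$ and $\bar\alpha_S=\alpha_SN_c/\pi$. The $c_i$ are the probabilities of the diffractive eigenstates of the hadron ($\alpha^2$ and $\beta^2$ in the two channel model [4]). Like Ref. [3], we take Eq. (2.1) as given. For two dense hadrons it receives corrections at $p\lesssim Q_s$ [17].

We work at fixed coupling, with evolution local in the impact parameter. Thus $S_i(r,b,t)=S(\rho,t)$ with $\rho=r^2Q_i^2(b)/4$, and the BK equation is

$$
\partial_tS(\rho,t)=\int dK\,\big[S(u\rho,t)\,S(v\rho,t)-S(\rho,t)\big],\qquad dK=\frac{d^2z}{2\pi\,uv},\tag{2.2}
$$

where $u=z^2$, $v=(e-z)^2$ and $e$ is a unit vector. The profiles $Q_i(b)>0$ are arbitrary, provided that

$$
g(\gamma)=\sum_ic_i\int d^2b\;Q_i^{2\gamma}(b)
$$

is finite for $0<\gamma<1$. An exponential fall-off is sufficient.

We allow any initial condition of the form

$$
S_0(\rho)=\mathbb E\,e^{-\rho X},\qquad X>0,\qquad \mathbb EX^\gamma<\infty\ \text{ for }0<\gamma<1.\tag{2.3}
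$$

The Golec-Biernat–Wüsthoff form [18] is the case $X=1$. The McLerran–Venugopalan form [18], $S_0=\exp[-\rho-\rho\ln(1+c/\sqrt\rho)]$, also qualifies. Indeed,

$$
\rho\ln\Big(1+\frac c{\sqrt\rho}\Big)=\frac1\pi\int_0^\infty dx\,\arctan\frac c{\sqrt x}\int_0^\infty dx'\,xe^{-xx'}\big(1-e^{-\rho x'}\big)
$$

is the Lévy–Khintchine exponent of a positive random variable. The moment condition follows from $1-S_0=O(\rho\ln(1/\rho))$ at small $\rho$.

The BFKL eigenvalue is

$$
\chi(\gamma)=\int dK\,(u^\gamma+v^\gamma-1)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
$$

We define $\gamma_c=0.6275$ (denoted $1-\gamma_{cr}$ in Ref. [3]) and $\lambda_0=4.883$ by $\chi'(\gamma_c)=\chi(\gamma_c)/\gamma_c=\lambda_0$, and put $\lambda=\lambda_0\bar\alpha_S$. By strict convexity, $\chi(\gamma)>\lambda_0\gamma$ for all other $\gamma\in(0,1)$.

### 2.2 The BK solution as a superposition of Gaussians

Mueller's dipole cascade [19] starts from one dipole of weight $w=1$, the weight being the squared size in units of the initial one. Each dipole splits independently, at rate $dK$, into dipoles of weights $uw$ and $vw$. One defines the cascade with a cutoff on $z$ and then removes it, which yields a branching Lévy process [20]. The weights $w_l$ at time $t$ satisfy [7,19]

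$$
\mathbb E\sum_lw_l^\gamma=e^{\chi(\gamma)t},\qquad S(\rho,t)=\mathbb E\prod_lS_0(\rho w_l).\tag{2.4}
$$

The same cascade gives the probability of diffractive dipole–hadron scattering, $\mathbb E[1-\prod_lS_0(\rho w_l)]^2$ [21].

Now attach an independent copy $X_l$ of $X$ to each dipole. Eqs. (2.3) and (2.4) give

$$
S(\rho,t)=\mathbb E\,e^{-\rho Z_t},\qquad Z_t=\sum_lw_lX_l .\tag{2.5}
$$

The sum converges, because $Z_t^\gamma\le\sum_l(w_lX_l)^\gamma$ has a finite mean. For the gluon dipole, $S^2=\mathbb E\,e^{-\rho U_t}$ with $U_t=Z_t+Z_t'$. Here and below, a prime on a random variable denotes an independent copy.

The distribution of $Z_t$ does not depend on $\rho$. The exact solution is therefore a positive superposition of Gaussians in $r$, and its Fourier transform is positive at every rapidity.

### 2.3 The inclusive cross section

Let $A=Q_i^2(b_1)U_{t_1}$ and $B=Q_j^2(b_2)U'_{t_2}$, and introduce

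$$
\langle\cdots\rangle=\sum_{i,j}c_ic_j\int d^2b_1\,d^2b_2\;\mathbb E(\cdots),\qquad \Sigma=A+B,\qquad \theta=\frac{AB}{\Sigma^2}\le\frac14 .
$$

The Gaussian $e^{-Ar^2/4}$ contributes $\frac{C_F}{2\pi\alpha_S}\,k^2e^{-k^2/A}/(\pi A)$ to $\phi$. We therefore need the mean of $k_1^2k_2^2$ for two Gaussian vectors with fixed sum $p$.

This sum has the density $e^{-p^2/\Sigma}/(\pi\Sigma)$. Write $k_1=Ap/\Sigma+\xi$ and $k_2=Bp/\Sigma-\xi$. Then $\xi$ is Gaussian and independent of $p$, with

$$
\overline{\xi^2}=\theta\Sigma,\qquad \overline{\xi^4}=2\theta^2\Sigma^2,\qquad \overline{(p\cdot\xi)^2}=p^2\theta\Sigma/2 .
$$

It follows that $\overline{k_1^2k_2^2}=\theta^2p^4+(1-4\theta)\theta\Sigma p^2+2\theta^2\Sigma^2$. With $\mathcal N=C_F/(2\pi^2\alpha_S)$ and $\zeta=p^2/\Sigma$, we obtain

$$
\frac{d\sigma}{dy\,d^2p}=\frac{\mathcal N}{\pi p^2}\Big\langle\theta\Sigma\,e^{-\zeta}\big[\theta\zeta^2+(1-4\theta)\zeta+2\theta\big]\Big\rangle .\tag{2.6}
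$$

Without the average this is the known spectrum of the Gaussian model (see e.g. Ref. [10]). With it, Eq. (2.6) is exact for the BK equation, and each term is non-negative.

For $0<n<2$ define $\sigma_n=\int d^2p\,p^n\,d\sigma/dy\,d^2p$, and put $\nu=n/2$. Let $\sigma_0$ be $d\sigma/dy$ with an infrared cut $p>\mu$. Integration over $\zeta$ gives

$$
\sigma_n=\mathcal N\,\Gamma(\nu)\,\Big\langle\theta\Sigma^{1+\nu}\big[\nu+(1-\nu)(2-\nu)\theta\big]\Big\rangle,\tag{2.7}
$$
$$
\sigma_0=\mathcal N\,\Big\langle\theta\Sigma\big[(1-3\theta+\theta\zeta_0)e^{-\zeta_0}+2\theta E_1(\zeta_0)\big]\Big\rangle,\qquad\zeta_0=\mu^2/\Sigma,\tag{2.8}
$$

where $E_1$ is the exponential integral.

To separate the two hadrons we use

$$
\Sigma^{-c}=\int\frac{dz}{2\pi i}\,\frac{\Gamma(z)\Gamma(c-z)}{\Gamma(c)}\,A^{-z}B^{z-c},\qquad 0<\mathrm{Re}\,z<c .
$$

Put $\bar\gamma=1+\nu-\gamma$. The two terms of Eq. (2.7) give the integrand $A^\gamma B^{\bar\gamma}\,\Gamma(1-\gamma)\Gamma(1-\bar\gamma)/\Gamma(1-\nu)$, multiplied by $\nu$ and by $(1-\gamma)(1-\bar\gamma)$ respectively. These factors add up to $\gamma\bar\gamma$. We therefore define

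$$
V(\gamma,t)=\gamma\,\Gamma(1-\gamma)\,g(\gamma)\,\mathbb EU_t^\gamma,\qquad I_\omega=\int\frac{d\gamma}{2\pi i}\,V(\gamma,t_1)\,V(\omega-\gamma,t_2),\tag{2.9}
$$

with $\omega-1<\mathrm{Re}\,\gamma<1$, and find

$$
\sigma_n=\mathcal NL_nI_{1+\nu},\qquad L_n=\Gamma(\nu)/\Gamma(1-\nu).\tag{2.10}
$$

The same calculation gives $2\langle\theta^2\Sigma\rangle=I_1$. Since $E_1(\zeta_0)-\ln_+(1/\zeta_0)$ is bounded, for any scale $Q>\mu$ we have $|E_1(\zeta_0)-\ln(Q^2/\mu^2)|\le C+|\ln(\Sigma/Q^2)|$. Hence, for any small $\epsilon>0$,

$$
\sigma_0=\mathcal N\,(L_0I_1+\mathcal R),\qquad L_0=\ln\frac{Q^2}{\mu^2},\qquad|\mathcal R|\le C_\epsilon\sum_\pm Q^{\mp2\epsilon}\big\langle\theta\Sigma^{1\pm\epsilon}\big\rangle .\tag{2.11}
$$

Eqs. (2.9)–(2.11) are the exact counterpart of the Mueller diagram of Ref. [3].

### 2.4 The vertices at high energy

Let $q(t)=e^{\lambda_0t}\,t^{-3/(2\gamma_c)}$, and write $Q_s^2(t)=Q_0^2\,q(t)$ with a fixed scale $Q_0$. We show that, as $t\to\infty$,

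$$
V(\gamma,t)=e^{\chi(\gamma)t}\,[V_>(\gamma)+o(1)]\qquad\text{in a complex neighbourhood of }(\gamma_c,1),\tag{2.12}
$$
$$
V(\gamma,t)=q(t)^\gamma\,[V_<(\gamma)+o(1)]\qquad\text{for }0<\mathrm{Re}\,\gamma<\gamma_c .\tag{2.13}
$$

Both limits are locally uniform, and $V_>$ and $V_<$ are strictly positive for real $\gamma$.

**Derivation of Eq. (2.12).** Put $M(\gamma,t)=\mathbb EZ_t^\gamma$ and $a=\mathrm{Re}\,\gamma\in(0,1)$. Since $x^\gamma=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty d\rho\,\rho^{-1-\gamma}(1-e^{-\rho x})$, the Mellin transform of Eq. (2.2) is

$$
\partial_tM=\chi(\gamma)M-D(\gamma,t),\qquad D=\int dK\;\mathbb E\,\Delta_\gamma(uZ_t,vZ_t'),\tag{2.14}
$$

where

$$
\Delta_\gamma(x,x')=x^\gamma+x'^\gamma-(x+x')^\gamma=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\frac{d\rho}{\rho^{1+\gamma}}(1-e^{-\rho x})(1-e^{-\rho x'}).
$$

For $x\le x'$ we have $|(x+x')^\gamma-x'^\gamma|\le|\gamma|\,xx'^{\,a-1}\le|\gamma|x^a$. Therefore $|\Delta_\gamma|\le c_\gamma(xx')^{a/2}$ with $c_\gamma=1+|\gamma|$. For real $\gamma$, the Cauchy–Schwarz inequality applied to the integral allows the better constant $c_\gamma=2-2^\gamma$.

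As $a/2<\gamma_c$, Jensen's inequality and Eq. (2.4) give

$$
M(a/2,t)\le M(\gamma_c,t)^{a/(2\gamma_c)}\le Ce^{\lambda_0at/2}.
$$

Consequently, with $C$ independent of $\gamma$,

$$
|D(\gamma,t)|\le Cc_\gamma J(a)\,e^{\lambda_0at},\qquad J(a)=\int dK\,(uv)^{a/2}=\frac{\Gamma^2(a/2)\,\Gamma(1-a)}{2\,\Gamma^2(1-a/2)\,\Gamma(a)} .\tag{2.15}
$$

In the same way, $|\mathbb EU_t^\gamma-2M|=|\mathbb E\Delta_\gamma(Z_t,Z_t')|\le Cc_\gamma e^{\lambda_0at}$.

Integrating Eq. (2.14) from $t=0$, we first obtain a bound valid in the whole strip:

$$
|\mathbb EU_t^\gamma|\le C_a(1+|\gamma|)(1+t)\exp\big(t\max\{\mathrm{Re}\,\chi(\gamma),\lambda_0a\}\big).\tag{2.16}
$$

In a neighbourhood of $(\gamma_c,1)$ we have $\mathrm{Re}\,\chi(\gamma)>\lambda_0a$, and the same integration gives

$$
M=R(\gamma)\,e^{\chi(\gamma)t}+O(e^{\lambda_0at}),\qquad R(\gamma)=\mathbb EX^\gamma-\int_0^\infty dt\,e^{-\chi(\gamma)t}D(\gamma,t),\tag{2.17}
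$$

with $R$ analytic. This is Eq. (2.12), with $V_>=2\gamma\,\Gamma(1-\gamma)\,g(\gamma)R(\gamma)$.

It remains to show that $R>0$ on $(\gamma_c,1)$. Clearly $R\ge0$ there. As $\gamma\to1$, the product $(2-2^\gamma)J(\gamma)$ stays bounded and $\chi\to\infty$, so the integral in Eq. (2.17) tends to zero. Thus $R$ is not identically zero, and its zeros are isolated.

Given any $\gamma\in(\gamma_c,1)$, we can therefore choose $\kappa\in(\gamma_c,\gamma)$ with $R(\kappa)>0$. By Jensen's inequality, for large $t$,

$$
M(\gamma,t)\ge M(\kappa,t)^{\gamma/\kappa}\ge c\,e^{\gamma t\chi(\kappa)/\kappa}.
$$

Since $\chi(\kappa)/\kappa>\lambda_0$, this grows faster than the remainder in Eq. (2.17). Hence $R(\gamma)>0$.

**Derivation of Eq. (2.13).** We use Theorem 1.1 and Proposition 2.1 of Ref. [16], in the following form. Consider a supercritical, non-lattice branching random walk that never dies out. Its first generation may be infinite. Suppose that the positions $x_l$ in this generation satisfy

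$$
\mathbb E\sum e^{-x_l}=1,\qquad\mathbb E\sum x_le^{-x_l}=0,\qquad\mathbb E\sum x_l^2e^{-x_l}<\infty .
$$

Suppose also that $G=\sum e^{-x_l}$ and $\tilde G=\sum(x_l)_+e^{-x_l}$ have finite $\mathbb E\,G\ln_+^2G$ and $\mathbb E\,\tilde G\ln_+\tilde G$. Then the points $x_l-\frac32\ln m$ of generation $m$ converge in law, in the vague topology, to a non-empty point process. Moreover, for each $\beta>1$,

$$
\mathbb P\Big(m^{3\beta/2}\sum_le^{-\beta x_l}\ge e^{\beta z}\Big)\le C(1+z)e^{-z}\qquad(z\ge1,\ m>1).\tag{2.18}
$$

We apply this to the cascade at the times $t=m\delta$, for any fixed $\delta>0$, with $x_l=\chi(\gamma_c)t-\gamma_c\ln w_l$. The walk is non-lattice because $dK$ has a density. The three displayed conditions follow from Eq. (2.4), its first two derivatives in $\gamma$, and the definition of $\gamma_c$.

Both $G$ and $\tilde G$ are bounded by a constant times $H=\sum w_l^\gamma$, for a suitable $\gamma\le\gamma_c$. Choose $1<h<2$ with $h\gamma<1$. The inequality $(x+x')^h-x^h-x'^h\le4(xx')^{h/2}$, applied to the first splitting, gives

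$$
\partial_t\,\mathbb EH^h\le\chi(h\gamma)\,\mathbb EH^h+4J(h\gamma)\,(\mathbb EH)^h .
$$

We integrate this inequality with the cutoff on $z$ in place and remove the cutoff by Fatou's lemma. The result is $\mathbb EH^h<\infty$, which implies the two remaining conditions.

Now let $a<\gamma_c<\kappa<1$. Eq. (2.18) with $\beta=\kappa/\gamma_c$ gives

$$
\sup_{m>1}\ \mathbb E\Big[\sum_l\big(w_l/q(m\delta)\big)^\kappa\Big]^{a/\kappa}<\infty .\tag{2.19}
$$

For general $t$, condition on the weights at the last time $m\delta\le t$. The conditional mean of $Z_t^\kappa$ is at most a constant times $\sum w_l^\kappa$ at that time. Jensen's inequality then yields

$$
\sup_{t\ge1}\ \mathbb E\big(Z_t/q(t)\big)^a<\infty\qquad(0<a<\gamma_c).\tag{2.20}
$$

Next consider $S(\rho/q,t)=\mathbb E\prod S_0(\rho w_l/q)$ at $t=m\delta$. We divide the dipoles into three groups.

- By Eq. (2.19), the probability of finding any dipole with $w_l/q>1/\epsilon$ tends to zero with $\epsilon$, uniformly in $m$.
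- Since $1-S_0(\rho)\le C\rho^\kappa$, the dipoles with $w_l/q<\epsilon$ change the product by at most $C\epsilon^{\kappa-\kappa'}\sum(w_l/q)^{\kappa'}$, where $\gamma_c<\kappa'<\kappa$. By Eq. (2.19), this is uniformly small in probability.
- The remaining factors converge in law, by the theorem.

Thus $S(\rho/q(t),t)$ converges along $t=m\delta$ for every $\delta$. A continuous function with this property converges as $t\to\infty$ (the Croft–Kingman lemma [22]).

It follows that $U_t/q(t)$ converges in law to a variable $U_*$. It is finite by Eq. (2.20), and positive because the limiting point process is non-empty. Eq. (2.20) also gives uniform integrability, so the moments converge. This proves Eq. (2.13), with $V_<=\gamma\,\Gamma(1-\gamma)\,g(\gamma)\,\mathbb EU_*^\gamma$.

### 2.5 Energy and rapidity dependence

Let $0\le n<2$, $\omega=1+n/2$ and $y\ge0$. In $L_0$ we take $Q=Q_s(t_1)$, with $\mu$ fixed. The symbol $\simeq$ means that the ratio of the two sides tends to 1 as $Y\to\infty$. The behaviour changes at

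$$
n_c=4\gamma_c-2=0.51 .
$$

**(i) Fixed $y$ and $n<n_c$.** In this case

$$
\sigma_n\simeq\mathcal NL_n\;q(\bar\alpha_SY/2)^{\omega}\int_{-\infty}^\infty\frac{d\tau}{2\pi}\,\big|V_<(\tfrac\omega2+i\tau)\big|^2\cos(2\lambda y\tau).\tag{2.21}
$$

To see this, put the contour in Eq. (2.9) at $\mathrm{Re}\,\gamma=\omega/2<\gamma_c$ and use Eq. (2.13). Dominated convergence applies because of Eq. (2.20) and the exponential decrease of the $\Gamma$ functions. The limiting integral is positive, since it is proportional to the average in Eq. (2.7) with $U_{t_{1,2}}$ replaced by independent copies of $e^{\pm\lambda y}U_*$.

**(ii) Fixed $y/Y\in(0,\frac12)$ and any $n$, or $y=0$ and $n>n_c$.** Define $F(\gamma)=\lambda_0\gamma$ for $\gamma\le\gamma_c$, and $F(\gamma)=\chi(\gamma)$ for $\gamma\ge\gamma_c$. Let $\gamma_1$ and $\gamma_2$ solve

$$
\gamma_1+\gamma_2=\omega,\qquad t_1F'(\gamma_1)=t_2F'(\gamma_2).\tag{2.22}
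$$

Then $\gamma_2>\gamma_c$. Except on the boundary $\gamma_1=\gamma_c$,

$$
\sigma_n\simeq\frac{\mathcal NL_n\,V_>(\gamma_2)\,e^{\chi(\gamma_2)t_2}}{\sqrt{2\pi\,[t_1F''(\gamma_1)+t_2\chi''(\gamma_2)]}}\times\begin{cases}V_<(\gamma_1)\,q(t_1)^{\gamma_1},&\gamma_1<\gamma_c,\\[3pt] V_>(\gamma_1)\,e^{\chi(\gamma_1)t_1},&\gamma_1>\gamma_c .\end{cases}\tag{2.23}
$$

We first check that Eq. (2.22) has a unique solution. The function $t_1F'(\omega-\gamma_2)-t_2F'(\gamma_2)$ is non-increasing in $\gamma_2$. It is non-negative at $\gamma_2=\omega/2$ and tends to $-\infty$ as $\gamma_2\to1$, so it has a root. If $t_1>t_2$, the root satisfies $F'(\gamma_2)>F'(\gamma_1)\ge\lambda_0$, and hence $\gamma_2>\gamma_c$. If $y=0$ and $n>n_c$, then $\gamma_2=\omega/2>\gamma_c$. Strict convexity of $\chi$ gives uniqueness.

Now take the contour $\gamma=\gamma_1+i\tau$. On it, $|\mathbb EU_{t_1}^\gamma|\le\mathbb EU_{t_1}^{\gamma_1}$. Since $\mathrm{Re}\,\chi(\gamma_2-i\tau)$ decreases strictly with $|\tau|$, Eq. (2.16) shows that any region $|\tau|>\tau_0>0$ is exponentially suppressed.

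For $|\tau|<\tau_0$ we insert Eqs. (2.12) and (2.13). The term linear in $\tau$ in the exponent cancels by Eq. (2.22), so the integral is concentrated at $\tau\sim Y^{-1/2}$. In this region the extra phase $t_1^{-3i\tau/(2\gamma_c)}$, present when $\gamma_1<\gamma_c$, tends to 1. The Gaussian integral gives Eq. (2.23).

**The remainder for $n=0$.** We must still show that $\mathcal R$ in Eq. (2.11) is negligible. The average $\langle\theta\Sigma^{1\pm\epsilon}\rangle$ equals the integral $I_{1\pm\epsilon}$ with the extra factor $1/[\gamma\,(1\pm\epsilon-\gamma)\,\Gamma(1\mp\epsilon)]$, so the same estimates apply to it.

For $n=0$ the first vertex is always of type (2.13), since in case (ii) we have $\gamma_1<1-\gamma_c$. Shifting its argument by $\pm\epsilon$ leaves $\gamma_2$ unchanged and produces a factor $q(t_1)^{\pm\epsilon}$, which cancels the growth of $Q^{\mp2\epsilon}$. Hence $\mathcal R=O(I_1)$, while $L_0\to\infty$. This completes the derivation of (i) and (ii).

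**Multiplicity.** At $y=0$, Eq. (2.21) gives $d\sigma/dy\propto Q_s^2\ln(Q_s^2/\mu^2)$. The Mueller diagram of Ref. [3] behaves differently. It is a logarithm times two dipole cross sections, each growing as $Y^2$, and so it grows asymptotically only as $Y^5$.

Away from the centre, Eq. (2.23) applies with

$$
\chi'(\gamma_2)=\lambda_0\,\frac{Y+2y}{Y-2y},\qquad\ln\frac{d\sigma}{dy}=\lambda_0(1-\gamma_2)\,t_1+\chi(\gamma_2)\,t_2+O(\ln Y).\tag{2.24}
$$

To first order in $y/Y$ the exponent is $\lambda Y/2-(2\gamma_c-1)\lambda y$, which is what the scaling form predicts. Eq. (2.24) continues this result to every fixed $y/Y<1/2$.

**Transverse energy.** For $n=1$ and $y=0$ we have $\gamma_1=\gamma_2=3/4$. Using $\chi(3/4)=6\ln2$ and $\chi''(3/4)=112\,\zeta(3)$, we find

$$
\sigma_1\simeq\mathcal N\,V_>^2(3/4)\;\frac{e^{6\ln2\;\bar\alpha_SY}}{\sqrt{224\,\pi\,\zeta(3)\,\bar\alpha_SY}} .\tag{2.25}
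$$

The exponent is $4.16\,\bar\alpha_SY$, whereas $Q_s^3$ would give $3.66\,\bar\alpha_SY$. Saturation affects only the normalization, through $R(3/4)$. Up to powers of $Y$, the mean gluon momentum $\sigma_1/\sigma_0$ grows as $Q_s^{\,24\ln2/\lambda_0-2}=Q_s^{1.41}$.

**A cut proportional to $Q_s$.** Finally, let $\mu=c\,Q_s(\bar\alpha_SY/2)$. The integrand of Eq. (2.8) is continuous and homogeneous of degree one in $(A,B,\mu^2)$. It is bounded by $C[(AB)^{1/2}+(AB)^{(1+\epsilon)/2}\mu^{-2\epsilon}]$. For $1+\epsilon<2\gamma_c$, Eq. (2.20) allows us to replace $U_t/q$ by its limit under the average. At fixed $y$, therefore,

$$
\frac{d\sigma}{dy}\simeq f(y)\,Q_s^2(\bar\alpha_SY/2),\qquad0<f(y)<\infty,\tag{2.26}
$$

with no additional logarithm and no factor from the growing interaction area.

## 3 Comparison with the experimental data

To pass from Eq. (2.26) to the measured densities we need three phenomenological assumptions, which are not derived here.

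1. The infrared cut is proportional to $Q_s$. This is suggested by classical Yang–Mills calculations, in which nonlinear effects at $p\lesssim Q_s$ make the multiplicity finite [13,17].
2. The factor converting gluons per unit $y$ into charged hadrons per unit $\eta$ at $\eta=0$ does not depend on energy.
3. Eq. (2.26) holds at LHC energies with $Q_s^2\propto W^\lambda$. Here $\lambda=0.38$ is the effective value fitted to the elastic and diffractive data in Ref. [4].

Under these assumptions,

$$
\frac{dN_{ch}}{d\eta}\Big|_{\eta=0}=\frac{K}{\sigma(W)}\Big(\frac W{1\ \mathrm{TeV}}\Big)^{0.38}.\tag{3.1}
$$

For inelastic (INEL) events, $\sigma=\sigma_{in}=\sigma_{tot}-\sigma_{el}$. For non-single-diffractive (NSD) events, $\sigma=\sigma_{in}-\sigma_{sd}$, and we neglect central production in single diffraction. All these cross sections are taken from Table 2 of Ref. [4], so that $K$ is the only free parameter. Table 1 shows the values for $K=165$ mb.

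| $W$ (TeV) | $\sigma_{in}$ (mb) | INEL, Eq. (3.1) | INEL, data | $\sigma_{NSD}$ (mb) | NSD, Eq. (3.1) | NSD, data |
|---|---|---|---|---|---|---|
| 0.9 | 54.2 | 2.92 | $2.94^{+0.11}_{-0.05}$ | 45.6 | 3.48 | $3.61^{+0.17}_{-0.16}$ |
| 2.76 | 65.3 | 3.72 | $3.75^{+0.26}_{-0.16}$ | 53.6 | 4.53 | $4.63^{+0.30}_{-0.19}$ |
| 7 | 74.8 | 4.62 | $4.60^{+0.34}_{-0.17}$ | 59.9 | 5.77 | $5.74\pm0.15$ |
| 8 | 76.1 | 4.78 | $4.66^{+0.35}_{-0.17}$ | 60.7 | 5.99 | $5.90^{+0.15}_{-0.13}$ |
| 13 | 81.0 | 5.40 | $5.31\pm0.18$; $5.49\pm0.17$ | 63.6 | 6.88 | – |

**Table 1.** The density $dN_{ch}/d\eta$ at midrapidity. The data are from ALICE [1], except for the second value at 13 TeV, which is from CMS [2]. For 2.76 TeV we use the cross sections tabulated at 2.74 TeV.

All ten measurements are reproduced within their errors. Between 0.9 and 8 TeV the NSD density in Eq. (3.1) grows as $W^{0.25}$. This is closer to the measured $W^{0.23}$ than the $W^{0.29}$ of Ref. [3], and it uses one parameter fewer.

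Praszałowicz and Francuz [23] observed earlier that geometric scaling works better for the cross section than for the multiplicity. Table 1 shows that the exponent needed for the integrated cross section is the one already fixed by diffraction. We have not fitted the $\eta$ dependence, which requires a model of hadronization.

## 4 Conclusions

We have evaluated the inclusive cross section with the exact solution of the leading order BK equation, for general impact parameter profiles and any number of diffractive channels. The result is a positive average over the same cascade that describes elastic and diffractive dipole scattering.

At high energy the central multiplicity follows $Q_s^2$, up to the infrared logarithm. Moments of order above $n_c=0.51$ do not follow the saturation scale, and neither does production at $y\propto Y$. Both are given by Eq. (2.23). In particular, Eq. (2.25) gives the finite transverse energy that the scaling approximation could not supply.

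These results concern gluons, within $k_T$ factorization and at leading logarithmic accuracy. They do not include a running coupling, Pomeron loops or energy conservation, and we have not determined the prefactors on the boundaries between the regimes. Eq. (2.25) in particular is an asymptotic law, and should not be read as a prediction for hadrons at the LHC.
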